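# One-Bend Orthogonal Drawings of Degree-3 Graphs in Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a three-dimensional orthogonal drawing, the vertices of a graph are grid points and its edges are non-crossing axis-parallel polylines. A basic problem is to determine how many bends per edge are needed for a given maximum degree. Two bends suffice up to degree five and are necessary from degree four on. In 2003, Wood asked whether one bend suffices for degree three.

We answer this question affirmatively. Every simple $n$-vertex graph of maximum degree at most three has a three-dimensional orthogonal drawing with at most one bend per edge on an $n\times n\times n$ grid, and such a drawing can be computed in $O(n\log n)$ time. The bounds on the bends and on the degree are both best possible.

## 1 Introduction

Orthogonal drawings are a classical model for diagrams and circuit layouts. In the plane, they are well understood for graphs of low degree. Every connected planar graph of maximum degree four, other than the octahedron, has a crossing-free orthogonal drawing with two bends per edge [3]. For maximum degree three one bend is enough, with the exception of $K_4$ [10].

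In three dimensions planarity is no longer an obstacle, and every graph of maximum degree at most six has a crossing-free orthogonal drawing. The study of such layouts goes back to Kolmogorov and Barzdin [9]. Deciding whether bends can be avoided altogether is NP-complete [5], while three bends per edge always suffice [6, 11]. Wood [14] reduced this number to two for maximum degree five. He also showed that every drawing of $K_5$ has an edge with at least two bends [15], so the degrees four and five are settled. For degree three, a triangle forces one bend, and the best general upper bound has been two. This leaves the following question.

**Question 1** (Wood [15]). *Does every graph of maximum degree at most three have a three-dimensional orthogonal drawing with at most one bend per edge?*

The known two-bend construction does not help here. It places the vertices in *general position*, so that no two of them share a coordinate [14]. In contrast, the endvertices of an edge with at most one bend must share a coordinate. Every edge therefore ties two vertices to a common grid plane, in which their other edges may cross.

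The closest positive results that we know of concern planar graphs. Planar graphs of maximum degree three are covered by [10] together with a drawing of $K_4$, and Tayu, Oshima and Ueno [13] gave one-bend drawings of outerplanar graphs of maximum degree five. One bend is also enough if the vertices may be boxes instead of points [2, 4]. For 3-regular graphs, Eppstein [7] studied a special class of drawings without bends, and Eppstein, Löffler, Mumford and Nöllenburg [8] constructed non-orthogonal drawings with $120^\circ$ angles and two bends per edge.

**Our contribution.** We answer Question 1 positively, with no assumption on connectivity, planarity or edge-colorability (Theorem 9). This determines the worst-case number of bends per edge for every maximum degree other than six (Corollary 10).

The main case is that of 3-regular graphs (Theorem 2). We remove a suitable vertex, draw the rest in the plane with crossings, and lift this drawing to space. The plane drawing follows a depth-first search, which ensures that two crossing edges are never forced to the same height. Lifting a plane drawing is a known approach to three-dimensional layouts [1], as is reserving a ray for each unfinished edge [3, 8]. The difficulty is to perform the lift without adding a bend to an edge that already has one.

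## 2 Preliminaries

All graphs are finite and simple. A graph is *degree-$k$* if its maximum degree is at most $k$. A *chord* of a cycle is an edge joining two non-consecutive vertices of it. Two chords *cross* if their endvertices alternate along the cycle.

A *drawing* maps the vertices to distinct points of $\mathbb R^3$ and each edge to a polyline of axis-parallel segments between its endvertices. No edge may contain a vertex other than its endvertices, and two edges may meet only in a common endvertex. In a *$k$-bend drawing*, every edge has at most $k$ bends. The *volume* of a drawing with integer coordinates is the number of grid points in its bounding box.

In a 1-bend drawing, each coordinate of a bend equals the corresponding coordinate of an endvertex of its edge. Hence, we may replace the distinct vertex coordinates on each axis by their ranks and again obtain a 1-bend drawing. We call this *compressing* the drawing. A compressed 1-bend drawing of an $n$-vertex graph lies on an $n\times n\times n$ grid.

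For points $p,q$ in the plane, we write $p\le q$ if the inequality holds in both coordinates.

We draw the three smallest 3-regular graphs directly.

**Lemma 1.** *Every 3-regular graph with at most six vertices has a 1-bend drawing.*

*Proof.* Place vertices at the origin $o$ and at the six unit points $\pm e_1,\pm e_2,\pm e_3$. Join $o$ to each unit point by a segment. Join any two perpendicular unit points $p,q$ by the polyline that bends at $p+q$. The interiors of these polylines lie in pairwise different open quadrants of the coordinate planes, so we obtain a 1-bend drawing.

The graphs in question are $K_4$, $K_{3,3}$ and the prism. The drawing contains $K_4$ on $\{o,e_1,e_2,e_3\}$, and $K_{3,3}$ with parts $\{o,e_1,-e_1\}$ and $\{e_2,-e_2,e_3\}$. It also contains the prism, formed by the triangles $\{e_1,e_2,e_3\}$ and $\{-e_1,-e_2,-e_3\}$ and the edges $\{e_i,-e_{i+1}\}$, with indices modulo 3. ∎

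## 3 1-Bend Drawings of 3-Regular Graphs

This section contains the main construction.

**Theorem 2.** *Every connected 3-regular graph $G$ with $n\ge 8$ vertices has a 1-bend drawing of volume less than $n^3/8$, which can be computed in $O(n\log n)$ time.*

We first select the vertex that will be drawn last. Call a path $v_0,v_1,\dots,v_k$ *good* if all three neighbors of $v_0$ are among $v_1,\dots,v_{k-2}$.

**Lemma 3.** *$G$ has a good path, and one can be found in $O(n\log n)$ time.*

*Proof.* An endvertex of a maximal path has all three of its neighbors on the path. Hence, $G$ has a cycle $Z$ with a chord $\{u,v\}$. We show how to find either a good path or a shorter cycle with a chord. Repeating this step then yields a good path. Let $u^-$ and $u^+$ be the neighbors of $u$ along $Z$.

*Case 1: One of $u^-,u^+$, say $u^+$, has a neighbor $w$ outside $Z$.* If $w$ has a neighbor $w'$ outside $Z$, then the path $u,u^-,\dots,u^+,w,w'$, which first visits all of $Z$, is good.

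Otherwise, the three neighbors of $w$ split $Z$ into three arcs. If one arc has at least two interior vertices, we replace its interior by $w$. The new cycle is shorter, and the third edge of $w$ is a chord of it.

So assume that each arc has at most one interior vertex. Neither $u$ nor $v$ is adjacent to $w$, since all their neighbors are on $Z$. Thus $Z$ contains a path $w_1,u,w_2,v,w_3$, where $w_1,w_2,w_3$ are the neighbors of $w$. If the third arc were a single edge, these five vertices and $w$ would form a component of $G$, contradicting $n\ge8$. Hence, $Z$ has length six. The cycle $w,w_1,u,v,w_2$ is shorter and has the chord $\{u,w_2\}$.

*Case 2: Both $u^-$ and $u^+$ are incident to chords of $Z$.* Consider the chords at $u^-$, $u$ and $u^+$. Distinct chords have no common endvertex, since $G$ is 3-regular. If two of them do not cross, then one of them, together with the arc of $Z$ that contains the ends of the other, forms a shorter cycle with a chord. So assume that they cross pairwise. Their endvertices split $Z$ into four or six arcs. Since $G$ is connected and $n\ge 8$, one of these arcs, say $A$, has an interior vertex.

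If there are four arcs, then $\{u^-,u^+\}$ is a chord. By symmetry, we may assume that $A$ joins $v$ and $u^-$. The cycle $u,u^-,u^+,\dots,v$ avoids the interior of $A$ and has the chord $\{u,u^+\}$.

If there are six arcs, label their ends $w_1,\dots,w_6$ in cyclic order so that $A$ joins $w_1$ and $w_2$. The chords are $\{w_i,w_{i+3}\}$ for $i=1,2,3$. Consider the cycle
$$w_1,\;w_4,\dots,w_3,\dots,w_2,\;w_5,\dots,w_6,\dots,w_1,$$
where dots denote arcs of $Z$. It avoids the interior of $A$ and has the chord $\{w_3,w_6\}$. In both situations the new cycle uses only vertices of $Z$, so it is shorter than $Z$.

There are fewer than $n$ steps. Each consists of a constant number of order queries, splits, reversals and concatenations on the vertex sequence of $Z$, which take $O(\log n)$ time with balanced trees (see, e.g., [12]). Each step adds at most one vertex to $Z$, so keeping track of which vertices lie on $Z$ takes $O(n)$ time in total. ∎

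We run a depth-first search that starts by traversing a good path, and we identify the vertices with their preorder numbers $0,1,\dots,n-1$. The good path is then $0,1,\dots,k$, and the neighbors of vertex $0$ are $1$, $a$ and $b$, where $2\le a<b\le k-2$. In particular, $1$ is the only child of $0$.

Let $G'=G-0$, and let $T$ be the remaining search tree, rooted at $1$. We direct every edge of $G'$ from its smaller endvertex, the *tail*, to its larger endvertex, the *head*. Every vertex of $G'$ has at most two out-neighbors. A vertex with two in-neighbors is a *merge*, and a vertex with three is a *sink*. Sinks are leaves of $T$.

**Property 4.** *The following hold in $G'$.*

1. *If $(u,w)$ is an edge and $u<v\le w$, then $u$ is a proper ancestor of $v$.*
2. *If $u$ has an out-neighbor, then $u+1$ is a child of $u$.*
3. *If $u$ has two out-neighbors and $u+1$ is a sink, then the other out-neighbor is $u+2$, and it is a child of $u$.*

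*Proof.* In a depth-first search, the head of every edge is a descendant of its tail. Moreover, $u$ and its descendants form an interval of the preorder that starts at $u$. This gives (1) and (2). In (3), vertex $u$ has a proper descendant other than the leaf $u+1$. Hence it has a second child, which is visited next. ∎

**Assigning directions.** We give every vertex $v\ge2$ a *direction* $d(v)\in\{x,y\}$. Every edge with head $v$ will leave its tail in the positive $d(v)$-direction.

**Lemma 5.** *The directions can be chosen so that $d(2)=y$ and*

- **(D1)** *any two out-neighbors of the same vertex have different directions;*
- **(D2)** *if the child of a merge is a sink, then the merge and its child have different directions.*

*Proof.* If $v-1$ has two out-neighbors, then $v$ is one of them by Property 4(2). Denote the other one by $m(v)$, so that $m(v)>v$. Condition (D1) says that $d(v)\ne d(m(v))$ whenever $m(v)$ is defined.

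The pairs in (D2) have the form $\{v,v+1\}$ and are pairwise disjoint. We process the vertices in decreasing order, handling both vertices of a pair at once. A vertex $v$ in no pair receives the direction different from $d(m(v))$, or an arbitrary one if $m(v)$ is undefined.

For a pair $\{v,v+1\}$, the vertex $m(v+1)$ is undefined, since the merge $v$ has only one out-neighbor. If $m(v)$ is defined and larger than $v+1$, we choose $d(v)\ne d(m(v))$. Otherwise, we choose $d(v)$ arbitrarily. We then choose $d(v+1)\neq d(v)$. This satisfies (D2), and it also satisfies (D1) in the case $m(v)=v+1$.

Finally, we exchange $x$ and $y$ everywhere if $d(2)=x$. ∎

**Drawing $G'$ in the plane.** Every vertex $v\ge2$ has a *guide* $g(v)$ among its in-neighbors. If $v$ is not a sink, its guide is its parent. If $v$ is a sink with in-neighbors $u_1<u_2<u_3$, its guide is $u_2$; its parent is then $u_3$.

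We define the position $\pi(v)=(x(v),y(v))$ by $\pi(1)=(1,1)$ and, for $v\geq 2$,
$$
\pi(v)=\begin{cases}\bigl(v,\;y(g(v))\bigr)&\text{if } d(v)=x,\\[2pt] \bigl(x(g(v)),\;v\bigr)&\text{if } d(v)=y.\end{cases}
$$

Let $(u,v)$ be an edge with $d(v)=x$. We draw it from $\pi(u)$ to $(v,y(u))$ and from there to $\pi(v)$. The case $d(v)=y$ is symmetric. If the second segment has positive length, we call it the *leg* of the edge and say that the edge is *bent*. Otherwise, the edge is *straight*. Let $\Pi$ be the resulting plane figure, in which edges may cross. The terms bent and straight always refer to $\Pi$.

**Property 6.** *The positions satisfy the following.*

1. *Both coordinates of $\pi(v)$ lie between $1$ and $v$.*
2. *If $w$ is not a sink and $u$ is an ancestor of $w$, then $\pi(u)\le\pi(w)$.*
3. *Let $u<w$ be in-neighbors of $v$. If $d(v)=x$, then $y(u)<y(w)$. If $d(v)=y$, then $x(u)<x(w)$.*

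*Proof.* Part (1) follows by induction. Along a tree edge whose head is not a sink, one coordinate increases and the other is unchanged. This gives (2).

For (3), assume $d(v)=x$. Both $u$ and $w$ are proper ancestors of $v$, so $u$ is a proper ancestor of $w$. Let $u'$ be the child of $u$ on the tree path to $w$. Since $u'\ne v$, condition (D1) gives $d(u')=y$. As $w$ is not a sink, we get $y(u)\le u<u'=y(u')\le y(w)$. ∎

By Property 6(3), the edge from $g(v)$ is the only straight edge with head $v$. In particular, a tree edge is bent exactly if its head is a sink. The one leg at a merge arrives from the side of smaller coordinates, and the two legs at a sink arrive from opposite sides.

**Lemma 7.** *In $\Pi$, the vertices have distinct positions and no edge contains a vertex other than its endvertices. If two edges share a point that is not a common endvertex, then they can be written as $(u,v)$ and $(u',v')$ so that*
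$$(u,v)\text{ is bent},\qquad u'<v<v',\qquad d(v)=d(v').\tag{$*$}$$

*Proof.* We insert the vertices in increasing order. An edge is *open* if its tail has been inserted but its head has not. We represent an open edge $(u,w)$ by the ray from $\pi(u)$ in the positive $d(w)$-direction. When $w$ is inserted, the ray is cut and the leg, if any, is added. We maintain the following invariant.

> **Invariant.** After the insertion of $v$, all inserted vertices and completed edges lie in $[1,v]^2$, and parallel rays lie on different lines.

By (D1), this holds for $v=1$, and the two rays meet only in $\pi(1)$. Since cutting a ray creates no intersection, it suffices to examine each vertex, leg and ray when it is added.

Consider the insertion of $v\ge 2$, and assume by symmetry that $d(v)=x$. Let $L$ be the line $x=v$. All new objects lie in the half-plane $x\ge v$. By the invariant, the only old objects that meet this half-plane are $x$-parallel rays, and these lie on different lines.

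The point $\pi(v)$ lies on the ray of $(g(v),v)$ and on no other old object. We cut the rays of the edges with head $v$ at $L$ and add their legs, which lie on $L$. By Property 6(3), a new leg meets another edge with head $v$ only in $\pi(v)$. Any other object that it meets is the ray of an edge $(u',v')$ with $u'<v<v'$ and $d(v')=x$. Such an intersection satisfies $(*)$.

It remains to add the rays that leave $v$, so assume that $v$ is not a sink. By (D1), there is at most one in each direction.

A new $x$-parallel ray is the discarded part of the ray of $(g(v),v)$. Hence, it meets the other objects only in $\pi(v)$, and no other ray lies on its line.

A new $y$-parallel ray runs upward along $L$, and no other ray is contained in $L$. By Property 4(1), every old ray starts at an ancestor of $v$. By Property 6(2) and the invariant, all old $x$-parallel rays other than that of $(g(v),v)$ therefore run strictly below $\pi(v)$. If $v$ is a merge, its leg also arrives from below. So this new ray, too, meets the other objects only in $\pi(v)$, and the invariant is maintained. ∎

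**Computing the heights.** A bent edge has used its only bend, so its endvertices must receive the same $z$-coordinate. Let $B$ be the spanning subgraph of $G'$ formed by the bent edges. The next lemma shows that these constraints still allow us to separate all crossings.

**Lemma 8.** *The graph $B$ is a forest. If two edges $(u,v)$ and $(u',v')$ satisfy $(*)$, then $u$ and $u'$ lie in different components of $B$.*

*Proof.* The bent edges with a given head form a star. Suppose that two such stars share a vertex $w$. There are two possibilities.

1. *Vertex $w$ is a tail in both stars.* Then the tree edge $(w,w+1)$ is bent, so $w+1$ is a sink. By Property 4(3), the other head is the child $w+2$, which is a sink for the same reason. The two heads have different directions by (D1).
2. *Vertex $w$ is the head of one star and a tail in the other.* Then $w$ is a merge and its only outgoing edge $(w,w+1)$ is bent, so $w+1$ is a sink. The two heads have different directions by (D2).

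Thus the two heads are either sibling sinks, or a merge and its child, which is a sink. A merge has only one child, so every vertex belongs to at most one such pair. The pair also determines the shared vertex $w$. Consequently, every component of $B$ with an edge is either one star, or two stars that share one vertex and whose heads have different directions. In particular, $B$ is a forest.

Now let $(u,v)$ and $(u',v')$ satisfy $(*)$, and suppose that $u$ and $u'$ lie in the same component of $B$. This component contains the bent edge $(u,v)$. Since $v\ne v'$ and $d(v)=d(v')$, it does not contain the edge $(u',v')$, which is therefore straight.

As $v'>u'+1$, the out-neighbors of $u'$ are $u'+1$ and $v'$. Hence, $u'$ has at most one incoming edge, and such an edge is straight. But $u'$ is incident to a bent edge, because its component contains one. So $(u',u'+1)$ is bent and $u'+1$ is a sink. Property 4(3) gives $v'=u'+2$, and thus $v=u'+1$. Now $v$ and $v'$ are out-neighbors of $u'$ with the same direction, contradicting (D1). ∎

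In $G'$, each of the vertices $a$ and $b$ is incident only to its two edges on the good path. None of $a,a+1,b,b+1$ is a leaf of $T$, because $b\le k-2$. So these edges are straight, and $a$ and $b$ are isolated in $B$.

We set $z(a)=z(b)=0$. We number the other components of $B$ by $1,2,\dots$ and let $z(v)$ be the number of the component that contains $v$. By Lemma 8, two edges satisfying $(*)$ have $z(u)\ne z(u')$. Giving $a$ and $b$ the same height does not affect this, since $u$ is incident to a bent edge and so $u\notin\{a,b\}$.

**Lifting the drawing.** We place each vertex $v$ at $(x(v),y(v),z(v))$. An edge $(u,v)$ first follows its route in $\Pi$ within the plane $z=z(u)$. We call this its *flat part*. If $z(u)\ne z(v)$, the edge then continues to $v$ by a $z$-parallel segment. This happens only for straight edges, so every edge has at most one bend. Let $\Gamma'$ be the result.

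We check that $\Gamma'$ is a drawing. By Lemma 7, the vertices are distinct points and no edge contains a vertex other than its endvertices. Suppose that two edges share a point $q$.

If the projection of $q$ to the plane is not the position of a vertex, then $q$ lies on both flat parts, and the two edges satisfy $(*)$. This is impossible, as their tails have different heights.

Otherwise, $q$ projects to $\pi(v)$ for a common endvertex $v$. At least one of the two edges is not the edge from the guide of $v$. That edge meets the $z$-parallel line through $v$ only in $v$, so $q$ is the vertex $v$. Hence, $\Gamma'$ is a 1-bend drawing of $G'$.

**Inserting the last vertex.** The drawing $\Gamma'$ lies in the region $x\ge1$, $z\ge0$. Its intersection with the plane $z=0$ consists of two segments, the flat parts $S_a$ and $S_b$ of the edges $(a,a+1)$ and $(b,b+1)$. Indeed, a $z$-parallel segment can touch this plane only with one of its ends, which is then $a$, $b$, or the end of one of these flat parts. By Property 6(2), all points of $S_a\cup S_b$ are $\ge\pi(a)$, and all points of $S_b$ are $\ge\pi(b)$.

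We place vertex $0$ at $(x_0,y_0,0)=(0,1,0)$. Since $d(2)=y$, we have $\pi(a)\ge\pi(2)=(1,2)$, and so
$$x_0<x(a)\le x(b),\qquad y_0<y(a)\le y(b).$$
The routing of $\{0,a\}$ and $\{0,b\}$ uses the position of vertex $0$ only through these inequalities. We may therefore assume by symmetry that $d(b)=x$, that is, $x(b)=b$. We draw both edges in the plane $z=0$, with the bend of $\{0,a\}$ at $(x_0,y(a))$ and the bend of $\{0,b\}$ at $(b,y_0)$.

1. All points of $\{0,a\}$ are $\le\pi(a)$, so this edge meets $S_a\cup S_b$ only in $a$.
2. All points of $\{0,b\}$ are $\le\pi(b)$, so this edge meets $S_b$ only in $b$.
3. The edge $\{0,b\}$ lies on the lines $y=y_0$ and $x=b$. The segment $S_a$ misses the first line. It meets the second only if $a+1=b$, and then only in the common endvertex $b$.
4. The edge $\{0,a\}$ meets the line $y=y_0$ only in vertex $0$. It misses the line $x=b$, since $x(a)\le a<b$. So the two new edges meet only in vertex $0$.

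Finally, we draw $\{0,1\}$ from $(0,1,0)$ up to $(0,1,z(1))$ and from there to vertex $1$ at $(1,1,z(1))$. As $1\notin\{a,b\}$, we have $z(1)>0$. The interior of this edge lies in the region $x<1$, $z>0$, which contains no other part of the drawing. We have obtained a 1-bend drawing of $G$.

**Time and volume.** All steps after Lemma 3 take linear time. The coordinates are integers between $0$ and $n$, so the drawing can also be compressed in linear time.

Vertices $0$ and $1$ use two $x$-coordinates and one $y$-coordinate, and every other vertex introduces one new $x$- or $y$-coordinate. Hence, the numbers of distinct $x$- and $y$-coordinates add up to $n+1$.

The graph $G'$ has $n-1$ vertices and $3n/2-3$ edges, of which $n-2$ are straight. So the forest $B$ has $n/2-1$ edges and $n/2$ components, and there are $n/2-1$ distinct heights. After compression, the volume is at most
$$\Bigl(\frac{n+1}{2}\Bigr)^2\Bigl(\frac n2-1\Bigr)=\frac{n^3-3n-2}{8}<\frac{n^3}{8}.$$
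This proves Theorem 2. ∎

## 4 1-Bend Drawings of Degree-3 Graphs

We now answer Question 1 in full.

**Theorem 9.** *Every degree-3 graph $G$ with $n$ vertices has a 1-bend drawing on an $n\times n\times n$ grid, which can be computed in $O(n\log n)$ time.*

*Proof.* If $G$ is not 3-regular, take two copies of it and join each vertex of degree less than three to its copy. The result is a simple degree-3 graph with larger minimum degree. After at most three such rounds, we obtain a 3-regular supergraph of $G$ with at most $8n$ vertices.

Draw each of its components by Lemma 1 or Theorem 2, and translate these drawings to disjoint ranges of $z$-coordinates. Then delete all vertices and edges that do not belong to $G$, and compress the remaining drawing. ∎

Let $\beta(\Delta)$ be the least $k$ such that every degree-$\Delta$ graph has a $k$-bend drawing.

**Corollary 10.** *We have $\beta(2)=\beta(3)=1$ and $\beta(4)=\beta(5)=2$.*

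*Proof.* A triangle cannot be drawn with three axis-parallel segments, so Theorem 9 gives the first two values. The other two are due to Wood: every degree-5 graph has a 2-bend drawing [14], and $K_5$ has no 1-bend drawing [15]. ∎

## 5 Conclusions and Open Problems

One bend per edge suffices in three dimensions for all graphs of maximum degree at most three, and three is the largest degree with this property. The following problems remain open.

- Is $\beta(6)$ equal to two or three? This is the 2-bends problem of Eades, Symvonis and Whitesides [6], and it is now the only undetermined value of $\beta$.
- What volume do 1-bend drawings of degree-3 graphs need in the worst case? Our upper bound is cubic, while the lower bound that holds for any number of bends is $\Omega(n^{3/2})$ [5, 9].
- Which degree-4 graphs have 1-bend drawings, and can they be recognized in polynomial time?

## References

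1. T. Biedl. Three approaches to 3D-orthogonal box-drawings. In *Graph Drawing (GD 1998)*, LNCS 1547, pages 30–43, 1998.
2. T. Biedl. 1-bend 3-D orthogonal box-drawings: two open problems solved. *J. Graph Algorithms Appl.*, 5(3):1–15, 2001.
3. T. Biedl and G. Kant. A better heuristic for orthogonal graph drawings. *Comput. Geom.*, 9(3):159–180, 1998.
4. T. Biedl, T. Shermer, S. Whitesides, and S. Wismath. Bounds for orthogonal 3-D graph drawing. *J. Graph Algorithms Appl.*, 3(4):63–79, 1999.
5. P. Eades, C. Stirk, and S. Whitesides. The techniques of Kolmogorov and Barzdin for three-dimensional orthogonal graph drawings. *Inform. Process. Lett.*, 60(2):97–103, 1996.
6. P. Eades, A. Symvonis, and S. Whitesides. Three-dimensional orthogonal graph drawing algorithms. *Discrete Appl. Math.*, 103:55–87, 2000.
7. D. Eppstein. The topology of bendless three-dimensional orthogonal graph drawing. In *Graph Drawing (GD 2008)*. arXiv:0709.4087.
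8. D. Eppstein, M. Löffler, E. Mumford, and M. Nöllenburg. Optimal 3D angular resolution for low-degree graphs. In *Graph Drawing (GD 2010)*. arXiv:1009.0045.
9. A. N. Kolmogorov and Ya. M. Barzdin. On the realization of networks in three-dimensional space. *Problemy Kibernetiki*, 19:261–268, 1967.
10. Y. Liu, P. Marchioro, and R. Petreschi. At most single-bend embeddings of cubic graphs. *Appl. Math. J. Chinese Univ.*, 9, 1994. doi:10.1007/BF02662066.
11. A. Papakostas and I. G. Tollis. Algorithms for incremental orthogonal graph drawing in three dimensions. *J. Graph Algorithms Appl.*, 3(4):81–115, 1999.
12. D. D. Sleator and R. E. Tarjan. A data structure for dynamic trees. *J. Comput. Syst. Sci.*, 26(3):362–391, 1983.
13. S. Tayu, T. Oshima, and S. Ueno. On the three-dimensional orthogonal drawing of outerplanar graphs (extended abstract). *RIMS Kôkyûroku*, 1641, 2009.
14. D. R. Wood. Optimal three-dimensional orthogonal graph drawing in the general position model. *Theoret. Comput. Sci.*, 299:151–178, 2003.
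15. D. R. Wood. Lower bounds for the number of bends in three-dimensional orthogonal graph drawings. *J. Graph Algorithms Appl.*, 7(1):33–77, 2003.
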